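\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Free actions on Calabi-Yau complete intersections]{Free actions on Calabi-Yau complete intersections of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

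\begin{abstract}
We prove that a finite group acts freely on a smooth Calabi-Yau complete intersection of dimension at least three in some projective space if and only if it is a $p$-group whose elements of order $p$ commute. For each $p$ we classify the actions in $\PP^{N-1}$, up to projective equivalence, for all $N$ outside a set of density zero. Allowing singularities, we find the largest order of a freely acting group for every $N$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is motivated by Hua's classification \cite{H} of free actions on complete intersections of four quadrics in $\PP^7$ with at most ordinary double points. His list was obtained by computer. It contains Beauville's action of the quaternion group \cite{B} and ends with five groups of order $64$, three of which appear in \cite{GP} and \cite{BH}. Braun \cite{Br} extended the computer search to smooth Calabi-Yau threefolds that are complete intersections in products of projective spaces. We consider Calabi-Yau complete intersections in $\PP^{N-1}$ of every dimension and multidegree, and we use no computer.

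We determine all the groups that occur: they are the $p$-groups whose elements of order $p$ commute (Theorem \ref{groups}). The equations must all have degree $p$. Each of these groups is therefore the fundamental group of a Calabi-Yau manifold.

We also classify the actions. Write $N=qm$, with $q$ a power of $p$ and $m$ prime to $p$. We give three conditions that a freely acting group $G\subset\PGL(N,\CC)$ must satisfy, whatever the singularities of the variety. They are sufficient for a free action on a smooth variety if $|G|$ divides $N$, if $q\le p^2$, or if $m\ge|G|$ (Theorem \ref{main}). This settles the linear actions in every dimension, and all actions in almost every dimension. The order of $G$ divides $q^2$. Unless $q=2$, this bound is attained by a normal variety for every $N$, and $q^2/p$ is always attained by a smooth one (Theorem \ref{order}). For $N=8$ these are the numbers $64$ and $32$ of \cite{H}. The general theorem of Browder and Katz \cite{BK} gives the bound $p^{2N/p}$. One would like the three conditions to produce a smooth variety for every $N$, but we show that this fails for infinitely many $N$ (Theorem \ref{sing}). In the exceptional dimensions our classification of actions is incomplete.

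Section \ref{diag} contains two lemmas on diagonal equations. In section \ref{proj} we define admissible subgroups of $\PGL(N,\CC)$ and show that freely acting groups are admissible. The idea of restricting the group by traces comes from \cite{BH} and \cite{H}, but for odd $p$ there is a further obstruction that traces do not detect. Section \ref{constr} constructs the smooth varieties, and section \ref{res} states the classification. Section \ref{max} treats the groups of maximal order. The last section gives actions for which singularities cannot be avoided.

We work over $\CC$ and assume $N\ge3$. A \emph{Calabi-Yau complete intersection} is a subscheme $X\subset\PP^{N-1}$ defined by a regular sequence of forms whose degrees are at least $2$ and add up to $N$. An action is \emph{free} if no element other than the identity fixes a closed point. If $X$ is smooth of dimension at least three, the Lefschetz theorems show that $X$ is simply connected and that $\cO(1)$ generates its Picard group. All its automorphisms are then projective.

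\section{Diagonal examples}\label{diag}
The simplest free actions are on varieties defined by diagonal equations.

\begin{lemma}\label{gp}
Let $p\ge2$ and $n<N$. Let $v_1,\dots,v_N\in\CC^n$ be vectors any $n$ of which are independent. Then $\sum x_i^pv_i=0$ defines a smooth complete intersection $X\subset\PP^{N-1}$ of codimension $n$. Every point of $X$ has more than $n$ nonzero coordinates.
\end{lemma}
\begin{proof}
A point of $X$ gives a nontrivial relation among the $v_i$, which must involve more than $n$ of them. The columns $px_i^{p-1}v_i$ of the Jacobian matrix therefore span $\CC^n$.
\end{proof}

For example, let $(\ZZ/p)^k$ act diagonally by its regular representation, and take $n=p^{k-1}$. The eigenspaces of a nontrivial element are coordinate subspaces of dimension $n$, so the action on $X$ is free. The case $(\ZZ/2)^3$ is classical; see \cite[\S3]{W} and the references in that paper. These varieties are the generalized Fermat manifolds of \cite{HHL}, and quotients of the Calabi-Yau ones are studied in \cite{BPS}.

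To obtain other groups we let them permute the coordinates. The $v_i$ must then form a union of orbits, and the next lemma will keep them in general position. Its proof is a leading monomial argument of the kind used for Gabor frames in \cite{LPW}.

\begin{lemma}\label{latin}
Suppose that each entry of a square matrix is a nonzero constant times a variable, and that no variable occurs twice in a row or in a column. Then the determinant is a nonzero polynomial.
\end{lemma}
\begin{proof}
Choose a variable $c$ that occurs, say $k$ times. Up to a nonzero constant, the coefficient of $c^k$ is the minor obtained by deleting the $k$ rows and $k$ columns containing $c$. This minor is nonzero by induction on the size.
\end{proof}

\section{Admissible projective representations}\label{proj}
Let $U=\CC^N$, and let $\PP(U)$ be its space of lines. Given a finite group $G\subset\PGL(U)$, let $\Gamma\subset\GL(U)$ be its full preimage. This is the product of the scalars and the finite group $\Gamma\cap\SL(U)$. Its algebraic representations are thus semisimple and obey the usual character theory. A representation has \emph{weight} $w$ if each scalar $t$ acts as $t^w$.

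\begin{definition}\label{adm}
A nontrivial finite group $G\subset\PGL(U)$ is \emph{admissible} if it is a $p$-group for some prime $p$ and the following conditions hold.
\begin{enumerate}
\item[(A1)] Every non-scalar element of $\Gamma$ has trace zero on $U$.
\item[(A2)] The function $\gamma\mapsto\frac1p\tr(\gamma^p|U)$ is the character of a representation $T$ of $\Gamma$.
\item[(A3)] The elements of $E=\{\gamma\in\Gamma:\gamma^p=1\}$ commute with each other, or else $p$ is odd and $G\cong(\ZZ/p)^2$.
\end{enumerate}
\end{definition}

For $N=8$ and $p=2$, conditions (A1) and (A2) are the Lefschetz condition of \cite{H}. We record some consequences of these two conditions and fix the notation for the rest of the paper.

We have $N=pn$, where $n=\dim T$. As in the introduction, write $N=qm$. The character of $T$ takes the value $nc$ at $\gamma$ if $\gamma^p$ is the scalar $c$, and vanishes at all other elements. Hence $T$ has weight $p$ and kernel $E$. In particular $E$ is a finite normal subgroup of $\Gamma$. Its image in $G$ is $\Omega=\{g:g^p=1\}\cong E/\mu_p$. Put
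$$Z=\CC^*E,\qquad Q=\Gamma/Z=G/\Omega .$$
The group $Z$ acts on $T$ by the character $\epsilon(z)=z^p$, and the character of $T$ vanishes outside $Z$. If $V$ has weight one, and $Z$ acts on $V'$ by $\epsilon$, then orthogonality of characters gives
\begin{equation}\label{hom}
\dim\Hom_\Gamma(U,V)=\frac{N\dim V}{|G|},\qquad
\dim\Hom_\Gamma(T,V')=\frac{n\dim V'}{|Q|}.
\end{equation}
The same formulas hold for the dual representations. Taking $V=U$ we get
\begin{equation}\label{bound}
|G|\ \text{ divides }\ q^2 .
\end{equation}
By (A1), a non-scalar element of $E$ has $p$ eigenspaces, each of dimension $n$. Every nontrivial subgroup of $G$ contains an element of order $p$. So $G$ acts freely on an invariant subscheme exactly when that subscheme misses all these eigenspaces.

\begin{theorem}\label{nec}
Suppose that a nontrivial finite group $G\subset\PGL(U)$ acts freely on a Calabi-Yau complete intersection $X$, with arbitrary singularities. Then $G$ is admissible. Moreover $X$ is the zero scheme $X_f$ of a $\Gamma$-equivariant homogeneous polynomial map $f:U\to T$ of degree $p$.
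\end{theorem}
\begin{proof}
The ideal generated by the equations of $X$ is saturated, hence $\Gamma$-stable. Choose a $\Gamma$-stable space $W=\bigoplus W_d$ of minimal generators, with $W_d$ in degree $d$. Let $R$ be the homogeneous coordinate ring of $X$. The Koszul resolution gives
\begin{equation}\label{hilb}
\sum_k\tr(\gamma|R_k)t^k=\frac{\prod_d\det(1-t^d\gamma|W_d)}{\det(1-t\gamma|U^*)} .
\end{equation}
Let $\gamma$ be non-scalar, let $c$ be an eigenvalue of $\gamma$ on $U^*$, and let $V\subset U^*$ be the sum of the other eigenspaces. The common zeros of $V$ in $\PP(U)$ are fixed by $\gamma$, so none of them lies on $X$. Thus $R$ is a finite module over $\Sym V$. An equivariant finite free resolution of this module shows that \eqref{hilb} is a polynomial divided by $\det(1-t\gamma|V)$. It therefore has no pole at $t=1/c$.

As $c$ was arbitrary, \eqref{hilb} is a polynomial. Its numerator and denominator both have degree $N$ and constant term $1$. Hence, for every non-scalar $\gamma$,
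\begin{equation}\label{det}
\det(1-t\gamma|U^*)=\prod_d\det(1-t^d\gamma|W_d).
\end{equation}

Let $p$ be a prime dividing $|G|$, and choose a non-scalar $\gamma$ with $\gamma^p=1$. The roots of the left side lie in $\mu_p$. If $W_d\ne0$, the roots of the right side contain a coset of $\mu_d$, and so $d=p$. Thus all equations have degree $p$, and $G$ is a $p$-group. Comparing the coefficients of $t$ and $t^p$ in the logarithm of \eqref{det} gives
$$\tr(\gamma|U^*)=0,\qquad \tr(\gamma^p|U^*)=p\tr(\gamma|W)$$
for non-scalar $\gamma$. The second identity also holds for scalars. This proves (A1) and (A2) with $T=W^*$, and shows that $X=X_f$. Notice that all forms in $W$ are $E$-invariant.

It remains to prove (A3). Suppose that $E$ is not abelian. Its exponent is $p$, so $p$ is odd. It contains a nonabelian subgroup of order $p^3$: take a noncentral element of the second center and an element that does not commute with it.

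Assume that $|E|\ge p^4$. Then $E$ has a nonabelian subgroup $E'$ of order $p^4$. Like every group of that order, $E'$ has an abelian normal subgroup $C$ of index $p$. Choose $b\in E'\setminus C$. Since $b$ does not centralize $C$, there is an eigenvector $e\in U$ of $C$ such that $e$ and $be$ have different characters $\chi$ and $\chi'$. For $\varphi\in W$, invariance under $C$ removes all mixed terms from $\varphi(se+s'be)$. Invariance under $b$ then gives
$$\varphi(se+s'be)=\varphi(e)(s^p+s'^p).$$
So the point $[e-be]$ lies on $X$. It is fixed by $\ker(\chi'/\chi)$, which has order $p^2$ and thus contains a non-scalar element. This contradicts freeness.

Hence $|E|=p^3$, the center of $E$ is $\mu_p$, and $\Omega\cong(\ZZ/p)^2$. If $G\ne\Omega$, there is $\gamma\in\Gamma$ such that $a=\gamma^p$ is a non-scalar element of $E$. Conjugation by $\gamma$ is trivial on $\langle a,\mu_p\rangle$. It is also trivial on $E/\langle a,\mu_p\rangle\cong\ZZ/p$, because $\gamma$ has order $p^2$. So for $b\in E$ we have $\gamma b\gamma^{-1}=bc$ with $c\in\langle a,\mu_p\rangle$, and then $aba^{-1}=bc^p=b$. This makes $a$ central in $E$, a contradiction. Therefore $G=\Omega$.
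\end{proof}

\begin{remark}
For $p=2$, condition (A3) follows from (A1) and (A2). For odd $p$ it does not. The regular representation of the nonabelian group of order $p^3$ and exponent $p$ satisfies (A1) and (A2), but not (A3).
\end{remark}

\section{Construction of smooth varieties}\label{constr}
In this section $G$ is admissible. Following \cite{H}, we call $G$ \emph{allowable} if it acts freely on a smooth Calabi-Yau complete intersection in $\PP(U)$.

Until Proposition \ref{heis} we assume that $E$ is abelian. Let $\Xi$ be the set of characters of $Z$ of weight one. It has $|\Omega|$ elements, they all satisfy $\chi^p=\epsilon$, and $Q$ permutes them. By (A1),
$$U=\bigoplus_{\chi\in\Xi}U_\chi,\qquad \dim U_\chi=N/|\Omega| .$$
Fix representatives $\gamma_h\in\Gamma\cap\SL(U)$ of the elements $h\in Q$.

\begin{prop}\label{fermat}
Suppose that $E$ is abelian. Then $G$ is allowable in each of the following cases:
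\begin{enumerate}
\item[(a)] $|G|$ divides $N$;
\item[(b)] $Q$ acts freely on $\Xi$ and $|Q|$ divides $n$;
\item[(c)] $q\le p^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that
\begin{equation}\label{ind}
U\cong\bigoplus_{j=1}^{N/|Q|}\Ind_Z^\Gamma\chi_j,\qquad\chi_j\in\Xi .
\end{equation}
This holds whenever $Q$ acts freely on $\Xi$. It also holds in case (a), where $U$ is a multiple of $\bigoplus_{\chi\in\Xi}\Ind_Z^\Gamma\chi$ by (A1). Then $U$ has a basis $\gamma_he_j$ with $e_j\in U_{\chi_j}$. Let $x_{h,j}$ be the coordinates. For any vectors $v_j\in T$ the map
\begin{equation}\label{df}
f(x)=\sum_{h,j}x_{h,j}^p\,\gamma_hv_j
\end{equation}
is equivariant, because $\chi_j^p=\epsilon$. The group $E$ is diagonal in this basis. By Lemma \ref{gp}, $G$ is allowable provided that any $n$ of the vectors $\gamma_hv_j$ are independent.

In cases (a) and (b), $|Q|$ divides $n$. So $T$ is a multiple of $\Ind_Z^\Gamma\epsilon$ and has a basis $\gamma_uw_i$, with $u\in Q$ and $1\le i\le n/|Q|$. Put $v_j=\sum c_{u,i,j}\gamma_uw_i$, with independent variables $c_{u,i,j}$. The coefficient of $\gamma_uw_i$ in $\gamma_hv_j$ is a nonzero constant times $c_{h^{-1}u,i,j}$. Lemma \ref{latin} applies to every maximal minor of this matrix, so general $v_j$ will do.

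Now let $q\le p^2$. If $|\Omega|=p$, then $G$ is cyclic or generalized quaternion. Its Schur multiplier is trivial, so it lifts to $\GL(U)$, and (A1) puts us in case (a).

Otherwise $|\Omega|=q=p^2$ and $\dim U_\chi=m$. The character of the stabilizer of $\chi$ on $U_\chi$ is
$$\gamma\mapsto\frac1{|E|}\sum_{z\in E}\chi(z)^{-1}\tr(\gamma z|U),$$
and it vanishes outside $Z$. Its norm is $m^2/|Q_\chi|$, where $Q_\chi$ is the stabilizer in $Q$. Hence $Q_\chi$ is trivial. So \eqref{ind} holds and $|Q|\le|\Xi|=p^2$. By (b) we may assume $|Q|=p^2$.

Since $n=pm$, formula \eqref{hom} shows that $T$ has no one dimensional summand. Hence $Q\cong(\ZZ/p)^2$, and its image in $\PGL(T)$ is generated by two operators $A,B$ with $A^p=B^p=1$ and $AB=e^{2\pi i/p}BA$. Such a pair is unique up to conjugation. Let $C$ be an elliptic curve and $\cL$ a line bundle of degree $pm$ on it. The commutator pairing of the theta group of $\cL$ is nondegenerate on $C[pm]$ \cite[\S23]{M}, and hence on $C[p]$. We can therefore identify $\PP(T)$ with $\PP(H^0(\cL)^*)$ so that $Q$ corresponds to $C[p]$.

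Choose $m$ distinct cosets of $C[p]$ in $C$. Choose $\cL$ so that no $n$ of these $N$ points form a divisor in $|\cL|$; this excludes finitely many bundles. The images of the points in $\PP(T)$ form $m$ orbits of $Q$, and any $n$ of them are independent.
\end{proof}

For most projective actions diagonal equations are not available, and we count dimensions instead.

\begin{prop}\label{count}
If $E$ is abelian and $m\ge|G|$, then $G$ is allowable.
\end{prop}

The proof needs some notation and three lemmas. We regard $U_\chi^*$ as a summand of $U^*$. Let $L$ be the vector space spanned by the equivariant maps
$$f_{\varphi,v}(x)=\sum_{h\in Q}\varphi(\gamma_hx)\,\gamma_h^{-1}v,\qquad
\chi\in\Xi,\quad\varphi\in\Sym^pU_\chi^*,\quad v\in T .$$
Each summand is independent of the choice of $\gamma_h$. For nonzero $x\in U$ and $\lambda\in T^*$ consider the linear map
$$\Phi_{x,\lambda}:L\to T\oplus U^*,\qquad f\mapsto(f(x),\ \lambda\circ df_x).$$
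The scheme $X_f$ is smooth of codimension $n$ if $f$ lies in the kernel of no $\Phi_{x,\lambda}$. We call $(x,\lambda)$ a \emph{base pair} if $\lambda(f(x))=0$ for all $f\in L$.

Let $\cF_w$ be the space of functions on $\Gamma$ with $\psi(t\gamma)=t^w\psi(\gamma)$ for scalars $t$. The group acts on it by $(\delta\psi)(\gamma)=\psi(\delta^{-1}\gamma)$. For a character $\theta$ of $Z$, let $\cF(\theta)$ consist of the functions with $\psi(z\gamma)=\theta(z)\psi(\gamma)$ for $z\in Z$. Evaluation at the $\gamma_h$ identifies $\cF(\theta)$ with $\CC^Q$, compatibly with products. Summing a product over $G$ gives a perfect invariant pairing of $\cF_w$ with $\cF_{-w}$. Under it $\cF(\theta)$ is dual to $\cF(\theta^{-1})$ and orthogonal to the other summands.

To $x$ and $\lambda$ we attach the spaces
\begin{align*}
M_\chi&=\{\gamma\mapsto l(\gamma x):l\in U_\chi^*\}\subset\cF(\chi),\\
P&=\{\gamma\mapsto\lambda(\gamma^{-1}v):v\in T\}\subset\cF(\epsilon^{-1}),
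\end{align*}
and
$$M=\bigoplus_\chi M_\chi\subset\cF_1,\quad
I=\sum_\chi M_\chi^p\subset\cF(\epsilon),\quad
J=\bigoplus_\chi M_\chi^{p-1}P\subset\cF_{-1}.$$
Here a product of spaces means the span of the pointwise products. We write $M(x)$ and $P(\lambda)$ when the argument varies. The spaces $M,P,I,J$ are $\Gamma$-stable. Put
$$d_M=\frac{N\dim M}{|G|},\quad d_J=\frac{N\dim J}{|G|},\quad
d_P=\frac{n\dim P}{|Q|},\quad d_I=\frac{n\dim I}{|Q|}.$$
Up to errors bounded in terms of $|G|$, the numbers $d_M$ and $d_P$ count parameters, while $d_I$ and $d_J$ count conditions.

\begin{lemma}\label{ranks}
The numbers $d_M,d_P,d_I,d_J$ are integers divisible by $m$, and the following statements hold.
\begin{enumerate}
\item[(a)] The points $[x]$ with a given space $M$ form a set of dimension at most $d_M-1$. Those with a given value of $d_M$ form a set of dimension at most $d_M-1+|G|/4$. For $[\lambda]$ and $P$ the corresponding bounds are $d_P-1$ and $d_P-1+|Q|/4$.
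\item[(b)] The map $L\to T$, $f\mapsto f(x)$, has rank $d_I$.
\item[(c)] At a base pair, $\Phi_{x,\lambda}$ has rank at least $d_I+d_J-|G|/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Frobenius reciprocity gives
$$U\cong\Hom_\Gamma(U^*,\cF_1),\qquad T^*\cong\Hom_\Gamma(T,\cF(\epsilon^{-1})),$$
and $M(x)$, $P(\lambda)$ are the images of the maps corresponding to $x$, $\lambda$. By \eqref{hom}, for stable subspaces $M'\subset\cF_1$ and $P'\subset\cF(\epsilon^{-1})$ we have
\begin{equation}\label{lin}
\begin{aligned}
\dim\{y\in U:M(y)\subset M'\}&=N\dim M'/|G|,\\
\dim\{\mu\in T^*:P(\mu)\subset P'\}&=n\dim P'/|Q|.
\end{aligned}
\end{equation}
Applied to $M$, $J^\perp$, $P$ and $I^\perp$, this shows that the four numbers are integers. They are divisible by $m$ because the denominators are powers of $p$.

The module $\cF_1$ contains each of its irreducible constituents with multiplicity equal to its dimension $k_i$, and $\sum k_i^2=|G|$. The submodules $M$ with multiplicities $r_i$ form a product of Grassmannians of dimension
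\begin{equation}\label{gr}
\dim\Hom_\Gamma(M,\cF_1/M)=\sum r_i(k_i-r_i)\le|G|/4 .
\end{equation}
The same holds for $\cF(\epsilon^{-1})$, with $|Q|$ in place of $|G|$. Together with \eqref{lin} this proves (a).

A form $\mu\in T^*$ kills all the vectors $f_{\varphi,v}(x)$ exactly when $P(\mu)\subset I^\perp$. By \eqref{lin} such forms make up a space of dimension $n-d_I$. This proves (b).

For (c), let $V$ be the kernel of $U^*\to M$. Take $f=f_{\varphi,v}$ with $\varphi=l\,l_1\cdots l_{p-1}$, where $l\in V\cap U_\chi^*$ and $l_i\in U_\chi^*$. Then $f(x)=0$ and
$$\lambda(df_x(y))=\sum_hl(\gamma_hy)\,l_1(\gamma_hx)\cdots l_{p-1}(\gamma_hx)\,\lambda(\gamma_h^{-1}v).$$
All these linear forms vanish at $y$ exactly when the map $V\to\cF_1/J^\perp$ defined by $y$ is zero. By semisimplicity every equivariant map $V\to\cF_1/J^\perp$ comes from some $y$. So these forms span a space of dimension
$$\dim\Hom_\Gamma(V,\cF_1/J^\perp)=d_J-\dim\Hom_\Gamma(M,\cF_1/J^\perp).$$
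At a base pair $I$ is orthogonal to $P$, and hence $M\subset J^\perp$. The last term is then at most $|G|/4$ by \eqref{gr}. As we used only maps with $f(x)=0$, (c) follows from (b).
\end{proof}

Let $x_\chi$ be the component of $x$ in $U_\chi$, and put
$$\rho=p\cdot\frac{\#\{\chi:x_\chi\ne0\}}{|\Xi|}.$$
An eigenvector of a non-scalar element of $E$ has $\rho\le1$. Let $A_\chi\subset Q$ be the union of the supports of the functions in $M_\chi$. It consists of the $h$ with $(\gamma_hx)_\chi\ne0$, and therefore
\begin{equation}\label{supp}
\sum_\chi|A_\chi|=\rho|G|/p .
\end{equation}
For each $\chi$ we fix a function $\psi_\chi\in M_\chi$ whose support is all of $A_\chi$.

\begin{lemma}\label{ineq}
We have $\rho d_I\ge d_M$, $d_J\ge\rho d_P$ and $d_J\ge d_M$.
\end{lemma}
\begin{proof}
We use a form of the uncertainty principle for finite groups; compare \cite{Me}. Let $S$ be a stable subspace of $\cF(\epsilon^{\pm1})=\CC^Q$, and let $A\subset Q$ have indicator function $1_A$. We claim that
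\begin{equation}\label{unc}
\dim(S\cap\CC^A)\le\frac{|A|}{|Q|}\dim S\le\dim(1_AS),
\end{equation}
and that equality on the left implies $1_AS=S\cap\CC^A$.

Indeed, $\Gamma\cap\SL(U)$ acts on $\CC^Q$ by unitary monomial matrices, transitively on the coordinates. So the orthogonal projection $\Pi$ onto $S$ has constant diagonal. The Hermitian operator $1_A\Pi1_A$ has its eigenvalues in $[0,1]$. The three terms of \eqref{unc} are the multiplicity of its eigenvalue $1$, its trace and its rank. This gives \eqref{unc}. If the first two terms agree then all three agree, which proves the claim.

Multiplication by $\psi_\chi^{p-1}$ embeds $M_\chi$ in $M_\chi^p$, so
\begin{equation}\label{chain}
\dim M_\chi\le\dim M_\chi^p\le\dim(I\cap\CC^{A_\chi})\le\frac{|A_\chi|}{|Q|}\dim I .
\end{equation}
Similarly $M_\chi^{p-1}P$ contains $\psi_\chi^{p-1}P$, whose dimension is $\dim(1_{A_\chi}P)\ge|A_\chi|\dim P/|Q|$. Summing over $\chi$ and using \eqref{supp} gives the first two inequalities. Finally, $P$ is stable and nonzero, so it contains a function with no zeros. Hence $\dim M_\chi^{p-1}P\ge\dim M_\chi$, which gives the third.
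\end{proof}

In the cases of equality the error terms of Lemma \ref{ranks} disappear.

\begin{lemma}\label{equal}
\leavevmode
\begin{enumerate}
\item[(a)] The vectors $x$ with $\rho d_I=d_M$ give only finitely many spaces $M$.
\item[(b)] The base pairs with $\rho d_I=d_M=d_J=\rho d_P$ give only finitely many spaces $P$. At these pairs $\Phi_{x,\lambda}$ has rank at least $d_I+d_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Equality holds throughout \eqref{chain} for every $\chi$. Suppose $M_\chi\ne0$. The space $B=\psi_\chi^{-1}M_\chi\subset\CC^{A_\chi}$ contains $1$, so $B\subset B^2\subset B^p$. These spaces have equal dimensions, so $B$ is a subalgebra. It is therefore spanned by the indicator functions of the blocks $D$ of a partition of $A_\chi$. Thus $M_\chi$ has the basis $1_D\psi_\chi$, and $1_{A_\chi}I=M_\chi^p$ has the basis $1_D\psi_\chi^p$.

The algebra $\{u\in\CC^Q:uI\subset I\}$ is invariant under left translation. So it consists of the functions constant on the cosets $hK$ of a subgroup $K\subset Q$. It contains each $1_D$, and $1_DI$ is a line spanned by a function with support $D$. Hence each block $D$ is a single coset.

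By translation, $I$ is the direct sum of lines $1_{hK}I$. The line $1_KI$ is stable under the preimage of $K$ in $\Gamma$. It is therefore spanned by a character of this preimage that restricts to $\epsilon$ on $Z$, extended by zero. This leaves finitely many possibilities for $I$. Given $I$, the space $M_\chi$ is determined by a set of cosets and a choice of $p$-th roots at their points. This proves (a).

(b) We have $M_\chi^{p-1}P=\bigoplus_D\psi_\chi^{p-1}1_DP$, and each summand is nonzero. Since $d_J=d_M$, each $1_DP$ is a line. By translation this is true for all cosets of $K$. From $d_P=d_I$ we get $\dim P=|Q:K|$, so $P$ is the direct sum of the lines $1_{hK}P$. As in (a), there are finitely many such spaces.

Fix $\chi$ and a coset $D\subset A_\chi$, and let $\Gamma_D\subset\Gamma$ be the stabilizer of $D$. Choose $l_D\in U_\chi^*$ such that $h\mapsto l_D(\gamma_hx)$ has support $D$. The surjection $T\to P$ is equivariant. So there is an eigenvector $v\in T$ of $\Gamma_D$ such that $h\mapsto\lambda(\gamma_h^{-1}v)$ spans $1_DP$. For $l\in U_\chi^*$ take $f=f_{\varphi,v}$ with $\varphi=l_D^{p-1}l$.

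The vectors $\gamma_h^{-1}v$ with $h\in D$ lie on one line, and $\lambda$ does not vanish on this line. The vector $f(x)$ lies on it too, and $\lambda(f(x))=0$ because $(x,\lambda)$ is a base pair. Hence $f(x)=0$.

For $h\in D$ we have $l(\gamma_hx)=c(l)\,l_D(\gamma_hx)$, where $c$ is a linear form with $c(l_D)=1$. Therefore
$$\lambda(df_x(y))=\sum_{h\in D}l'(\gamma_hy)\,l_D(\gamma_hx)^{p-1}\lambda(\gamma_h^{-1}v),\qquad l'=l+(p-1)c(l)l_D .$$
The map $l\mapsto l'$ is invertible. As $\chi$ and $D$ vary, the functions $l_D(\gamma x)^{p-1}\lambda(\gamma^{-1}v)$ span $J$. So all these linear forms vanish at $y$ exactly when $M(y)\subset J^\perp$. By \eqref{lin} they span a space of dimension $d_J$. Lemma \ref{ranks}(b) now gives the bound on the rank.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
The values of $\rho,d_M,d_P,d_I,d_J$ divide $\PP(U)$ and $\PP(U)\times\PP(T^*)$ into finitely many constructible strata. Suppose that each point of a constructible set imposes more independent linear conditions on $f$ than the dimension of the set. Then a general $f\in L$ satisfies these conditions at no point of the set.

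First take a stratum of $\PP(U)$ with $\rho\le1$. By Lemma \ref{ineq}, $d_I\ge d_M$. If $d_I>d_M$, then $d_I\ge d_M+m$, and this exceeds the dimension of the stratum by Lemma \ref{ranks}(a). If $d_I=d_M$, then $\rho=1$, and by Lemma \ref{equal}(a) the stratum has dimension at most $d_M-1<d_I$. So for general $f$ all points of $X_f$ have $\rho>1$. In particular $L\ne0$ and the action on $X_f$ is free.

The pairs with $\Phi_{x,\lambda}(f)=0$ are the singular points of the hypersurface $\lambda(f(x))=0$ in $\PP(U)\times\PP(T^*)$. For general $f$ they are base pairs, by Bertini's theorem. It remains to exclude the base pairs with $\rho>1$. For these, Lemma \ref{ineq} gives
$$d_I+d_J=d_I+\frac1\rho d_J+\Big(1-\frac1\rho\Big)d_J\ \ge\ \frac1\rho d_M+d_P+\Big(1-\frac1\rho\Big)d_M=d_M+d_P .$$
If the inequality is strict, the difference is at least $m\ge|G|$. Then $\Phi_{x,\lambda}$ has rank at least $d_M+d_P+3|G|/4$, while the stratum has dimension at most $d_M+d_P-2+|G|/2$.

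If equality holds, all three inequalities of Lemma \ref{ineq} are equalities. By Lemma \ref{equal}, the rank is at least $d_M+d_P$, and the base pairs in the stratum form a set of dimension at most $d_M+d_P-2$. Hence the general $X_f$ is smooth of codimension $n$.
\end{proof}

We finish with the second alternative in (A3).

\begin{prop}\label{heis}
If $G$ is admissible and $E$ is not abelian, then $G$ is allowable.
\end{prop}
\begin{proof}
Here $p$ is odd, $G\cong(\ZZ/p)^2$, and $E$ is the Heisenberg group of order $p^3$. We have $U=V\otimes\CC^n$, with $V$ irreducible of dimension $p$. Let $X$ be cut out by $n$ general $E$-invariant forms of degree $p$. Let $B\subset\PP(U)$ be the base locus of these invariants.

A noncentral $a\in E$ has an eigenbasis in $V$ that is cyclically permuted by a second generator of $E$. In its coordinates, $F_a=\sum x_i^p$ and $\prod x_i$ are invariant. Composing them with linear maps $1\otimes\ell:V\otimes\CC^n\to V$ gives invariants on $U$. The forms obtained from $F_a$ have no common zero on an eigenspace $\PP^{n-1}$ of $a$. So these eigenspaces miss $B$, and hence they miss $X$. Thus the action on $X$ is free. If $n=1$, then $X$ is smooth because $F_a=0$ is. Assume $n\ge2$.

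Let $[x]\in B$. Its orbit consists of $p^2$ points. Let $H(j)$ be the Hilbert function of this set. We have $H(p)<p^2$, since otherwise some form of degree $p$ would vanish on the orbit except at $[x]$, and its average would be an invariant not vanishing at $x$. The Hilbert function of a finite set increases strictly until it reaches the number of points. For $0<j<p$, the number $H(j)$ is the dimension of a representation of $E$ with nontrivial central character, so it is divisible by $p$. It follows that $H(j)=jp$ for $0<j<p$.

Since $H(1)=p$, the orbit spans one copy of $V$, so $x=u\otimes w$. Both $F_a$ and $\prod x_i$ vanish at $u$. Hence $\dim B\le(p-3)+(n-1)$.

Consider the invariants $\sum_{g\in E}(l\varphi)\circ g$, where the linear form $l$ vanishes on $V\otimes w$ and $\varphi$ has degree $p-1$. Their differentials at $x$ are $\sum_g\varphi(gx)\,l\circ g$. The functions $g\mapsto\varphi(gx)$ form a stable space of dimension $p(p-1)$. This space is spanned by the matrix coefficients $\xi(g^{-1}v)$, with $v\in V$ and $\xi$ in a subspace of $V^*$ of dimension $p-1$. By Schur orthogonality, the differentials span a space of dimension $(p-1)(n-1)$. They all vanish on $V\otimes w$, and $F_a$ supplies one more differential that does not.

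So the differentials at $x$ of all invariants span a space of dimension $r\ge(p-1)(n-1)+1$. Linear dependence of $n$ of them is a condition of codimension $r-n+1$, and
$$r-n+1-\dim B\ge(n-2)(p-3)+1>0 .$$
Hence $X$ is smooth of codimension $n$ along $B$. Away from $B$ this follows from Bertini's theorem.
\end{proof}

\section{Results}\label{res}
Theorem \ref{nec} and Propositions \ref{fermat}, \ref{count} and \ref{heis} together give the following theorem.

\begin{theorem}\label{main}
Let $G\subset\PGL(N,\CC)$ be a nontrivial finite group.
\begin{enumerate}
\item If $G$ acts freely on a Calabi-Yau complete intersection $X\subset\PP^{N-1}$, then $G$ is an admissible $p$-group, and $X$ is cut out by $N/p$ forms of degree $p$.
\item Let $G$ be an admissible $p$-group, and write $N=qm$ with $q$ a power of $p$ and $m$ prime to $p$. Suppose that $|G|$ divides $N$, or $q\le p^2$, or $m\ge|G|$. Then $G$ acts freely on a smooth Calabi-Yau complete intersection in $\PP^{N-1}$.
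\end{enumerate}
\end{theorem}

\begin{corollary}\label{iff}
Let $G\subset\PGL(N,\CC)$ be a nontrivial finite $p$-group. Suppose that $G$ lifts to $\GL(N,\CC)$, or $q\le p^2$, or $m\ge q^2$. Then the following are equivalent:
\begin{enumerate}
\item $G$ acts freely on some Calabi-Yau complete intersection in $\PP^{N-1}$;
\item $G$ acts freely on a smooth one;
\item $G$ is admissible.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $G$ be admissible. If it lifts, then $|G|$ divides $N$ by (A1). If $m\ge q^2$, then $m\ge|G|$ by \eqref{bound}. Now apply Theorem \ref{main}.
\end{proof}

For fixed $p$, the number of $N\le Y$ with $m<q^2$ is at most $\sum_q\min(q^2,Y/q)=O(Y^{2/3})$. So Corollary \ref{iff} classifies all actions of $p$-groups for almost all $N$.

\begin{remark}\label{param}
The admissible groups can be listed in purely group theoretic terms. Those with $E$ nonabelian form one conjugacy class for each odd prime $p$ dividing $N$.

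For the others, start with a central extension $\Gamma$ of a nontrivial $p$-group $G$ by $\CC^*$ in which the solutions of $\gamma^p=1$ commute. They form a normal subgroup $E$, and $Q$ is defined as before. Let $d$ be the least dimension of an irreducible representation of $\Gamma$ of weight one. Let $e$ be the least dimension of an irreducible representation of $\Gamma/E$ of weight $p$. All dimensions of irreducible representations are powers of $p$, and \eqref{hom} prescribes the multiplicities in $U$ and $T$. So $U$ and $T$ exist exactly when $N$ is a multiple of
$$\nu=\max\big(|G|/d,\ p|Q|/e\big),$$
and they are then unique. Thus the admissible groups with $E$ abelian, up to projective equivalence, correspond to the isomorphism classes of such extensions with $\nu$ dividing $N$. The number $\nu$ divides $|G|$. For each extension, Theorem \ref{main} gives a smooth variety for all but finitely many multiples of $\nu$.
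\end{remark}

For abstract groups there are no exceptions.

\begin{theorem}\label{groups}
For a nontrivial finite group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ acts freely on a smooth Calabi-Yau complete intersection of dimension at least three;
\item $G$ acts freely by projective transformations on some Calabi-Yau complete intersection;
\item $G$ is a $p$-group whose elements of order $p$ commute with each other.
\end{enumerate}
In this case a smooth example exists in $\PP^{N-1}$ for every multiple $N\ge3$ of $|G|$.
\end{theorem}
\begin{proof}
In (1) all automorphisms are projective, so (1) implies (2). By Theorem \ref{nec} and (A3), (2) implies (3). Assume (3), and let $U$ be the multiple of the regular representation of dimension $N$. Then $\Gamma=\CC^*\times G$, and $E=\mu_p\times\Omega$ is abelian. Condition (A1) is clear. Condition (A2) holds with $T$ the sum of $n/|Q|$ copies of $\CC[Q]$, given weight $p$. Proposition \ref{fermat}(a) gives the last assertion, and hence (1).
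\end{proof}

\begin{corollary}
Every finite $p$-group whose elements of order $p$ commute is the fundamental group of a smooth projective variety $Y$ with trivial canonical bundle and $H^i(Y,\cO_Y)=0$ for $0<i<\dim Y$.
\end{corollary}
\begin{proof}
We may assume that the group is nontrivial. Choose $N$ in Theorem \ref{groups} so that $k=\dim X=(p-1)n-1$ is odd and at least three, and put $Y=X/G$. The groups $H^i(X,\cO_X)$ vanish for $0<i<k$. The holomorphic Lefschetz formula then shows that $G$ acts trivially on $H^k(X,\cO_X)$. So the holomorphic volume form descends to $Y$.
\end{proof}

For instance, all abelian $p$-groups and all generalized quaternion groups satisfy the conditions of Theorem \ref{groups}. The dihedral group of order $8$, excluded for $\PP^7$ in \cite{H}, occurs in no dimension.

\section{Groups of maximal order}\label{max}
\begin{theorem}\label{order}
Let $p$ divide $N=qm$. Consider the $p$-groups in $\PGL(N,\CC)$ that act freely on a Calabi-Yau complete intersection in $\PP^{N-1}$.
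\begin{enumerate}
\item If $q=2$, their largest order is $2$. Otherwise it is $q^2$, and $(\ZZ/q)^2$ acts freely on a normal Calabi-Yau complete intersection.
\item There is always one of order $q^2/p$ that acts freely on a smooth Calabi-Yau complete intersection.
\item If $q\ne2$, and either $q\le p^2$ or $m\ge q^2$, then $(\ZZ/q)^2$ acts freely on a smooth one.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (2). Let $q=p^k$ and $G=(\ZZ/p^2)^{k-1}\times\ZZ/p$, with standard generators $g_1,\dots,g_k$. Define an alternating bicharacter as follows. For $2i<k$, pair $g_{2i-1}$ with $g_{2i}$ by a primitive $p^2$-th root of unity. If $k$ is even, pair $g_{k-1}$ with $g_k$ by a primitive $p$-th root of unity. All other pairs of generators are orthogonal. Then $\Omega$ is its own orthogonal complement.

Let $\Gamma$ be the central extension with this commutator pairing. Then $E$ is abelian and $Q$ acts freely on $\Xi$, with $|\Xi|=q$ and $|Q|=q/p$. The representations
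$$U=\bigoplus_{\chi\in\Xi/Q}(\Ind_Z^\Gamma\chi)^{\oplus m},\qquad T=(\Ind_Z^\Gamma\epsilon)^{\oplus m}$$
have the characters required by (A1) and (A2). Proposition \ref{fermat}(b) proves (2).

The upper bound $q^2$ in (1) is \eqref{bound}. If $q=2$, then $E$ is abelian and $|\Omega|$ divides $N$, so $|\Omega|=2$. As in the proof of Proposition \ref{fermat}(c), $|G|$ then divides $N$, so $|G|=2$. If $q=p$ is odd, the Heisenberg representation on $\CC^p\otimes\CC^m$ is admissible, and Proposition \ref{heis} gives (1) and (3).

Let $q\ge p^2$ and $r=q/p$. Take coordinates $x_{i,c}$, with $i\in\ZZ/q$ and $1\le c\le m$, and a primitive $q$-th root of unity $\xi$. The substitutions
$$\sigma:x_{i,c}\mapsto x_{i+1,c},\qquad\tau:x_{i,c}\mapsto\xi^ix_{i,c}$$
generate $G\cong(\ZZ/q)^2$ in $\PGL(N,\CC)$. For $N=8$ this is the action of \cite{GP}. Condition (A1) holds, and $E=\langle\mu_p,\sigma^r,\tau^r\rangle$ is abelian. The $n$ forms
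$$F_{j,c}=\sum_{i\equiv j\ (\mathrm{mod}\ r)}x_{i,c}^p,\qquad j\in\ZZ/r,$$
span a representation of $\Gamma$. On it $\sigma^u\tau^v$ acts trivially if $r$ divides both $u$ and $v$, and has trace zero otherwise. Its dual is thus the representation $T$ of (A2). So $G$ is admissible, and Theorem \ref{main} gives (3).

The $F_{j,c}$ define an equivariant map $f_0:U\to T$. On an eigenspace of $\sigma^r\tau^{rv}$ we have $F_{j,c}=px_{j,c}^p$, so $X_{f_0}$ misses this eigenspace. Exchanging the roles of $\sigma$ and $\tau$ gives another equivariant map $U\to T$, whose zero scheme misses the eigenspaces of $\tau^r$. These are open conditions on $f$. So for a general equivariant $f$ the action on $X_f$ is free. Since $X_f$ misses a $\PP^{n-1}$, it has codimension $n$.

Normality is an open condition on complete intersections, so it suffices to find one normal member of the family. For odd $p$, the cone over $X_{f_0}$ is a product of normal Fermat cones, and $X_{f_0}$ will do. For $p=2$ consider the equivariant family
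$$x_{j,c}^2+x_{j+r,c}^2+t\,x_{j-r/2,c}\,x_{j+r/2,c}=0,\qquad t\in\CC .$$
At a general point of any component of the singular locus of the fiber $t=0$, exactly one pair $x_{j,c},x_{j+r,c}$ vanishes and all other coordinates are nonzero. The total space is smooth at such a point. Hence its singular locus meets the fiber $t=0$ in codimension at least two, and the same is true for the general fiber. By generic smoothness the general fiber is regular in codimension one. Being a complete intersection, it is normal.
\end{proof}

\section{Unavoidable singularities}
For $N=8$, no group of order $64$ occurs in Braun's list of smooth examples \cite{Br}. So the order $q^2/p$ in Theorem \ref{order}(2) cannot be raised for all $N$, and some hypothesis is needed in Theorem \ref{main}(2). We show that it would not be enough to assume that $N$ is large.

\begin{theorem}\label{sing}
For every $j\ge2$ there is an admissible group $(\ZZ/4)^{2j}\subset\PGL(4^j,\CC)$ that acts freely on no smooth Calabi-Yau complete intersection.
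\end{theorem}
\begin{proof}
Let $U=(\CC^4)^{\otimes j}$. Let $\sigma_i,\tau_i$ act on the $i$-th factor as $\sigma,\tau$ do in section \ref{max} for $N=4$, and let $G$ be the group they generate in $\PGL(U)$. Condition (A1) holds, and $E=\langle-1,\sigma_i^2,\tau_i^2\rangle$ is abelian. Put $d=2^j$ and $T=(\CC^2)^{\otimes j}\otimes\CC^{d/2}$. Give $T$ weight two, and let $\sigma_i,\tau_i$ act on its $i$-th factor by
$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
This representation has the character required by (A2). So $G$ is admissible, with $n=d^2/2$.

The spaces $U_\chi$ are lines, and $Q$ permutes them simply transitively. An $E$-invariant quadric contains no product of coordinates with different characters. Hence every equivariant quadratic map $U\to T$ has the form \eqref{df}:
$$f(x)=\sum_{h\in Q}x_h^2\,\gamma_hv .$$
We view $v\in T$ as a $d\times(d/2)$ matrix. The $\gamma_h$ act on $\CC^d=(\CC^2)^{\otimes j}$ by a basis of the matrix algebra, and each member of this basis is symmetric or skew. So the skew ones form a basis of the skew matrices. There are $d(d-1)/2<n$ of them.

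The columns of $v$ span a subspace of codimension at least $d/2\ge2$. Thus there is a nonzero skew matrix $\sum c_h\gamma_h$ that kills $v$. A point with $x_h^2=c_h$ lies on $X_f$ and has fewer than $n$ nonzero coordinates. The Jacobian matrix has rank less than $n$ there. So no $X_f$ is a smooth complete intersection of codimension $n$, and Theorem \ref{nec} finishes the proof.
\end{proof}

\begin{remark}
Two questions remain open when $q\ge p^3$ and $m<q^2$. We do not know whether every admissible group acts freely on some singular Calabi-Yau complete intersection. Also, the largest order in the smooth case is $q^2/p$ or $q^2$, and apart from $N=8$ we do not know which.
\end{remark}

\end{document}
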